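# The Minkowski inequality for capillary surfaces with arbitrary contact angle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the sharp Minkowski inequality between total absolute mean curvature and capillary area for every embedded capillary surface in the half-space of $\mathbb R^3$ and every contact angle $\theta\in(0,\pi)$. No convexity, mean convexity, star-shapedness or restriction on the genus is imposed, and equality holds only for spherical caps. The main difficulty is the obtuse range, where the circumradius estimate behind the recent solution for closed surfaces breaks down. We overcome it by combining two minimizing hulls with an inequality of Diskant type that detects the wetted face.

## 1. Introduction

Minkowski's inequality states that a closed convex surface in $\mathbb R^3$ satisfies $(\int_\Sigma H\,dA)^2\ge16\pi|\Sigma|$, where $H$ is the sum of the principal curvatures. Guan–Li [GL] extended it to star-shaped mean convex surfaces, and Huisken to outward minimizing ones; see also [AFM]. It fails in general when $H$ changes sign [DHMT, CEK]. Very recently Fogagnolo–Mazzieri [FM], Li–Li [LL] and Luo–Wei [LW] proved it for all closed embedded surfaces, with $|H|$ in place of $H$.

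This article concerns the corresponding problem in the half-space $\mathbb R^3_+=\{x_3>0\}$.

**Definition 1.1.** Let $\Sigma\subset\overline{\mathbb R^3_+}$ be a smooth compact connected embedded surface with $\partial\Sigma=\Sigma\cap\partial\mathbb R^3_+\neq\emptyset$. Let $\widehat\Sigma$ be the compact region between $\Sigma$ and $\partial\mathbb R^3_+$, and let $\nu$ be its outward unit normal along $\Sigma$. We call $\Sigma$ a *capillary surface* with contact angle $\theta\in(0,\pi)$ if $\langle\nu,E_3\rangle=\cos\theta$ on $\partial\Sigma$.

We write $\widehat{\partial\Sigma}=\widehat\Sigma\cap\partial\mathbb R^3_+$ for the wetted region. The model examples are the spherical caps
$$C_{\theta,r}=\{x\in\overline{\mathbb R^3_+}:\ |x+r\cos\theta\,E_3|=r\}$$
and their horizontal translates. The cap $C_{\theta,1}$ encloses the volume $\mathbf b_\theta=\frac\pi3(2-3\cos\theta+\cos^3\theta)$. The capillary quermassintegrals of Wang–Weng–Xia [WWX1] are
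$$\mathcal V_{0,\theta}=|\widehat\Sigma|,\qquad \mathcal V_{1,\theta}=\frac13\big(|\Sigma|-\cos\theta\,|\widehat{\partial\Sigma}|\big),\qquad \mathcal V_{2,\theta}=\frac16\Big(\int_\Sigma H\,dA-\sin\theta\cos\theta\,|\partial\Sigma|\Big).$$

Alexandrov–Fenchel inequalities for these quantities and their higher dimensional versions were proved for convex hypersurfaces in [WWX1, MWW, HWYZ] when $\theta\le\frac\pi2$, and in [MWWX] for all angles. The inequality between $\mathcal V_{2,\theta}$ and $\mathcal V_{1,\theta}$ was proved for star-shaped mean convex hypersurfaces in [WWX2]. Our main theorem removes all these assumptions for surfaces.

**Theorem 1.2.** *Let $\Sigma\subset\overline{\mathbb R^3_+}$ be a capillary surface with contact angle $\theta\in(0,\pi)$. Then*
$$\int_\Sigma|H|\,dA-\sin\theta\cos\theta\,|\partial\Sigma|\ \ge\ \sqrt{12\,\mathbf b_\theta\big(|\Sigma|-\cos\theta\,|\widehat{\partial\Sigma}|\big)}.\tag{1.1}$$
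*Equality holds if and only if $\Sigma$ is a spherical cap.*

Together with the capillary isoperimetric inequality, this gives two consequences.

**Corollary 1.3.** *Every capillary surface with $H\ge0$ and $\theta\in(0,\pi)$ satisfies*
$$\frac{\mathcal V_{2,\theta}}{\mathbf b_\theta}\ge\Big(\frac{\mathcal V_{1,\theta}}{\mathbf b_\theta}\Big)^{1/2}\ge\Big(\frac{\mathcal V_{0,\theta}}{\mathbf b_\theta}\Big)^{1/3},$$
*and either equality characterizes the spherical caps.*

**Corollary 1.4.** *Every capillary surface with $\theta\in(0,\pi)$ satisfies*
$$\int_\Sigma|H|\,dA-\sin\theta\cos\theta\,|\partial\Sigma|\ge6\,\mathbf b_\theta^{2/3}\,|\widehat\Sigma|^{1/3},$$
*with equality only for spherical caps.*

Mei–Wang–Weng [MWW] proved the latter inequality for convex hypersurfaces with $\theta\le\frac\pi2$, and they expected it to hold without convexity. Corollary 1.4 confirms this for surfaces, and (1.1) is stronger since it controls the area.

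One ingredient is a capillary version of Topping's mean width estimate [Top]; see also [Miu]. Put $\mathbb S_\theta=\{\xi\in\mathbb S^2:\xi_3\ge\cos\theta\}$ and $H^\pm=\max\{\pm H,0\}$.

**Theorem 1.5.** *Every capillary surface with $\theta\in(0,\pi)$ satisfies*
$$\int_\Sigma H^+\big(1-\cos\theta\,\langle\nu,E_3\rangle\big)\,dA\ \ge\ 2\int_{\mathbb S_\theta}\max_{x\in\Sigma}\langle x,\xi\rangle\,d\xi .$$

Topping's proof uses plane sections. Ours uses the concavity in $t$ of the least energy needed to enclose the parallel set at distance $t$, after a quadratic term is subtracted.

We take the starting point of the proof of Theorem 1.2 from [FM, LW]. There the first variation under dilations bounds the area lost in passing to a minimizing hull by the circumradius times the curvature lost. The circumradius is in turn bounded by the mean width.

In the half-space the dilation must be centered on the boundary plane. One therefore needs the radius of the smallest cap that stands on this plane and contains $\Sigma$. For obtuse angles this radius can be far too large: for a thin flat drop, its ratio to the capillary mean width is unbounded as $\theta\to\pi$.

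We resolve this with two new estimates. The first uses a second hull, for the ordinary perimeter, and allows dilations centered below the plane at the price of a multiple of the wetted area of a convex body containing $\Sigma$. The second refines Diskant's method of inner parallel bodies [Dis]. It shows that the Minkowski deficit of that convex body pays this price whenever the first dilation is not enough.

The argument is restricted to surfaces. In higher dimensions the analogue of (1.1) is open even for closed mean convex hypersurfaces (see [FM]), and we do not settle it.

*Organization.* Section 2 collects notation and known results. Section 3 contains the estimates for the two hulls and the proof of Theorem 1.5. In Section 4 we prove the estimates for convex bodies and then Theorem 1.2.

## 2. Capillary surfaces in the half-space

We call $\partial\mathbb R^3_+$ the *wall*, and write $c=\cos\theta$, $s=\sin\theta$, $E=E_3$ and $\Omega=\widehat\Sigma$. Set
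$$F(\xi)=|\xi|-c\langle\xi,E\rangle,\qquad B=\{x:|x+cE|\le1\},\qquad C=B\cap\overline{\mathbb R^3_+}.$$
Then $F$ is the support function of $B$, it is positive on $\mathbb S^2$, and $|C|=\mathbf b_\theta$. Put
$$\beta=3\mathbf b_\theta=\pi(2-3c+c^3)<4\pi .$$

For a bounded set $S\subset\mathbb R^3_+$ of finite perimeter, let $w(S)$ be the area of its trace on the wall. Its capillary energy is
$$P(S)=\operatorname{Per}(S;\mathbb R^3_+)-c\,w(S)=\int_{\partial^*S\cap\mathbb R^3_+}F(\nu_S)\,dA .$$
The full perimeter is $\operatorname{Per}(S)=P(S)+(1+c)w(S)$. The energy $P$ is lower semicontinuous and submodular:
$$P(S\cup T)+P(S\cap T)\le P(S)+P(T).\tag{2.1}$$
The same holds for $\operatorname{Per}$. The capillary isoperimetric inequality [Mag, Chapter 19] reads
$$P(S)\ge\beta\,(|S|/\mathbf b_\theta)^{2/3},\tag{2.2}$$
with equality only for caps.

For a compact set $A\subset\overline{\mathbb R^3_+}$ let
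$$P^*(A)=\inf\{P(S):S\supset A\},\qquad A_t=(A+tB)\cap\overline{\mathbb R^3_+},$$
where inclusion is understood up to null sets. By (2.1) and (2.2), intersecting with a dilate of $C$ does not increase $P$. Hence the infimum is attained, and we call any minimizer a *hull* of $A$.

The divergence theorem on $\Sigma$ gives $\int_\Sigma H\nu_3\,dA=s|\partial\Sigma|$ and
$$2P(\Omega)=\int_\Sigma H\langle x-x_1,\nu\rangle\,dA\qquad\text{for every $x_1$ on the wall.}\tag{2.3}$$
By the first identity, the left side of (1.1) equals
$$\mathcal M:=\int_\Sigma\big(H^+F(\nu)+H^-F(-\nu)\big)\,dA.\tag{2.4}$$
Thus (1.1) says that $\mathcal M^2\ge4\beta P(\Omega)$.

We use the capillary parallel surfaces, as in [JWXZ]. The field $\nu-cE$ is transversal to $\Sigma$ and tangent to the wall along $\partial\Sigma$. Therefore $(x,t)\mapsto x+t(\nu(x)-cE)$ parametrizes a collar of $\Sigma$ in $\overline{\mathbb R^3_+}$. Define $Z=\nu(x)-cE$ on this collar, and cut it off away from $\Sigma$. The field $Z$ takes values in $B$ and is tangent to the wall, so
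$$P(S)\ge\int_S\operatorname{div}Z\ \text{ for all }S,\qquad P(\Omega)=\int_\Omega\operatorname{div}Z,\qquad \operatorname{div}Z=H\ \text{ on }\Sigma.\tag{2.5}$$

For small $t>0$, the set $\Omega_t$ lies in the image of $\Omega$ under the time $t$ flow of $Z$. To see this, write $x\in\Omega_t\setminus\Omega$ as $y+\tau(\xi-cE)$ with $y\in\Omega$, $|\xi|=1$ and $\tau\le t$ minimal. Then $\xi$ is an outer normal of $\Omega$ at $y$. At points of the wall, every outer normal other than $\nu$ has $\xi_3<c$, which would give $x_3<0$. So $y\in\Sigma$ and $\xi=\nu(y)$.

We need the following regularity result.

**Proposition 2.1** ([Tay, DM1, DM2])**.** *Suppose that $N\subset\mathbb R^3_+$ is bounded and that $P(N)\le P(S)+\Lambda_0|N\triangle S|$ for all $S$. After modifying $N$ on a null set, the closure $\Gamma$ of $\partial N\cap\mathbb R^3_+$ is a compact embedded $C^{1,\alpha}$ surface with boundary $\partial\Gamma=\Gamma\cap\partial\mathbb R^3_+$, and $\nu_3=c$ on $\partial\Gamma$. Moreover $\Gamma$ is of class $W^{2,p}$ for all $p<\infty$.*

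The first assertion is the regularity theorem for almost minimizers in three dimensions. For the second, note that the mean curvature of $\Gamma$ is bounded by $\Lambda_0$. Near a boundary point, $\Gamma$ is a $C^{1,\alpha}$ graph over a vertical half-plane, and the graph function solves a quasilinear conormal problem with bounded right side. Its tangential difference quotients solve linear conormal problems with Hölder coefficients, so they are bounded in $W^{1,p}$. The equation controls the remaining second derivative.

Finally we attach to $\Sigma$ the convex body
$$K=\{x\in\overline{\mathbb R^3_+}:\ \langle x,\xi\rangle\le h_\Omega(\xi)\ \text{ for all }\xi\in\mathbb S_\theta\}\supset\Omega,$$
where $h$ denotes the support function. We have $h_K=h_\Omega$ on $\mathbb S_\theta$ and $h_K(-E)=0$. The surface area measure of $K$ is concentrated on $\mathbb S_\theta\cup\{-E\}$ [Sch, §7.5]. In terms of mixed volumes, this gives
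$$r:=\frac1\beta\int_{\mathbb S_\theta}h_\Omega\,d\xi=\frac{V(K,C,C)}{\mathbf b_\theta},\qquad a:=\frac{P(K)}\beta=\frac{V(K,K,C)}{\mathbf b_\theta}.\tag{2.6}$$
Minkowski's quadratic inequality $V(K_1,K_2,K_3)^2\ge V(K_1,K_1,K_3)\,V(K_2,K_2,K_3)$ yields $a\le r^2$.

## 3. Estimates for the minimizing hulls

Fix a hull $N$ of $\Omega$. Integrals over $\Sigma$ are taken with respect to area.

### 3.1. The first variation

**Proposition 3.1.** *There is a function $g$ on $\Sigma$ with $0\le g\le H^+$ and the following property. If $X$ is a smooth vector field tangent to the wall, with flow $\Phi_t$, then*
$$\frac d{dt}\Big|_{t=0}P(\Phi_tN)=\int_\Sigma g\,\langle X,\nu\rangle .$$
*Consequently, for every $x_1$ on the wall,*
$$2P(\Omega)\le2P(K)+\int_\Sigma(H^+-g)\langle x-x_1,\nu\rangle-\int_\Sigma H^-\langle x-x_1,\nu\rangle.\tag{3.1}$$

*Proof.* Denote the derivative by $\delta P[X]$. It is linear in $X$. For $t>0$ put $S=\Phi_{-t}N\supset\Phi_{-t}\Omega$. Minimality, (2.1) and (2.5) give
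$$P(N)\le P(S\cup\Omega)\le P(S)+P(\Omega)-P(S\cap\Omega)\le P(S)+\int_{\Omega\setminus\Phi_{-t}\Omega}(\operatorname{div}Z)^+ .$$
Hence $\delta P[X]\le\int_\Sigma H^+\langle X,\nu\rangle^+$. Applying this also to $-X$, we obtain
$$-\int_\Sigma H^+\langle X,\nu\rangle^-\le\delta P[X]\le\int_\Sigma H^+\langle X,\nu\rangle^+ .$$
Every smooth function on $\Sigma$ has the form $\langle X,\nu\rangle$, so the Riesz representation theorem provides $g$.

Taking $X=x-x_1$ gives $2P(N)=\int_\Sigma g\langle x-x_1,\nu\rangle$. Subtract this from (2.3) and use $P(N)\le P(K)$ to get (3.1). ∎

### 3.2. The mean width

Since $g\le H^+$, the next statement contains Theorem 1.5.

**Proposition 3.2.** *We have $\int_\Sigma g\,F(\nu)\ge2\beta r$.*

*Proof.* Let $A(t)=P^*(\Omega_t)$ for $t\ge0$. The set $\Omega_t$ agrees up to a null set with $\bigcup_{t'<t}\Omega_{t'}$ when $t>0$, so $A$ is lower semicontinuous by compactness. We will show that $A(t)-\beta t^2$ is concave. Fix $t>0$ and a hull $N'$ of $\Omega_t$.

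*Step 1: regularity.* Let $y\in\Omega$ and $U=(y+tB)\cap\mathbb R^3_+$. On $U$ the field $(x-y)/t$ takes values in $B$. For $S\subset U$, the divergence theorem gives
$$P(S)\ge\frac3t|S|-\frac{y_3}t\,w(S),$$
with equality for $S=U$. Hence $P(U)-P(S)\le\frac3t|U\setminus S|$ for $S\subset U$. By (2.1), $P(S\cup U)\le P(S)+\frac3t|U\setminus S|$ for every $S$.

Up to a null set, $\Omega_t$ is a countable union of such sets $U$. Adding them one at a time, we find
$$P(N')\le P(S\cup\Omega_t)\le P(S)+\tfrac3t|N'\setminus S| .$$
So Proposition 2.1 applies. We take $N'$ closed, and let $\Gamma$ be the resulting surface, with principal curvatures $k_1,k_2$.

*Step 2: parallel sets.* For $\tau>0$ put $N^\tau=(N'+\tau B)\cap\overline{\mathbb R^3_+}$. For $-t<\tau<0$ put
$$N^\tau=\{x\in\overline{\mathbb R^3_+}:\ (x+|\tau|B)\cap\overline{\mathbb R^3_+}\subset N'\}.$$
In both cases $N^\tau\supset\Omega_{t+\tau}$. Let $x\in\partial N^\tau$ with $x_3>0$. We claim that $x=y+\tau(\nu(y)-cE)$ for an interior point $y$ of $\Gamma$.

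If $\tau>0$, the ball $x-\tau B$ touches $N'$ from outside at some point $y$. Then $x=y+\tau(\xi-cE)$, where $\xi$ is an outer unit normal of $N'$ at $y$. On the wall all outer normals have $\xi_3\le c$. Since $x_3>0$, the point $y$ is not on the wall.

If $\tau<0$, the set $(x+|\tau|B)\cap\overline{\mathbb R^3_+}$ touches $\Gamma$ from inside at some point $y=x+|\tau|(\xi-cE)$, with $|\xi|=1$. Suppose that $y$ is on the wall. Then $\xi_3<c$. The inclusion of the tangent cones at $y$ puts $\nu(y)$ in the convex cone spanned by $\xi$ and $-E$. This gives $\nu_3(y)\le\xi_3<c$, a contradiction.

In both cases it follows that $\xi=\nu(y)$, which proves the claim. The ball $y+\tau B$ touches $\partial N^\tau$ at $x$, from inside if $\tau>0$ and from outside if $\tau<0$. So the outer normal of $N^\tau$ at $x$ is $\nu(y)$ whenever it exists.

The area formula holds for the map $y\mapsto y+\tau(\nu(y)-cE)$, which lies in $W^{1,p}$ with $p>2$. Therefore
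$$\begin{aligned}A(t+\tau)&\le\int_\Gamma F(\nu)\,|1+\tau k_1|\,|1+\tau k_2|\\&=A(t)+\tau\int_\Gamma(k_1+k_2)F(\nu)+\tau^2\int_\Gamma k_1k_2F(\nu)+o(\tau^2).\end{aligned}\tag{3.2}$$
The absolute values matter only where $\max_i|k_i|>1/|\tau|$. That set contributes $o(\tau^2)$ because $k_i\in L^2$.

*Step 3: topology.* Removing a component of $N'$, or filling a bounded component of its complement in the half-space, strictly lowers $P$. Since $\Omega_t$ is connected, both $N'$ and its complement are connected. Each component of $\Gamma$ separates the half-space, so $\Gamma$ is connected.

Let $W=N'\cap\partial\mathbb R^3_+$, and let $j\ge1$ be the number of boundary circles of $\Gamma$. Then
$$\chi(\Gamma)\le2-j,\qquad|\chi(W)-1|\le j-1 .$$
The integral $\int_\Gamma k_1k_2F(\nu)$ is the integral of the pullback under $\nu$ of a fixed $2$-form on $\mathbb S^2$. It is invariant under homotopies of $\nu$ that keep $\nu(\partial\Gamma)$ in the circle $\{\xi_3=c\}$. To compute it we may thus replace $\Gamma$ by a $C^1$-close smooth capillary surface.

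The geodesic curvature of $\partial\Gamma$ in $\Gamma$ is $c$ times its curvature in the wall. The Gauss–Bonnet and Stokes theorems then give
$$\int_\Gamma k_1k_2=2\pi\chi(\Gamma)-2\pi c\,\chi(W),\qquad\int_\Gamma k_1k_2\,\nu_3=\pi s^2\chi(W).$$
As $|3c-c^3|\le2$, we conclude that
$$\int_\Gamma k_1k_2F(\nu)=2\pi\chi(\Gamma)-\pi(3c-c^3)\chi(W)\le2\pi-\pi(3c-c^3)=\beta.\tag{3.3}$$

*Step 4: comparison of slopes.* By (3.2) and (3.3), at each $t>0$ the lower semicontinuous function $A(t)-\beta t^2$ lies below an affine function touching it at $t$, up to an error $o(\tau^2)$. It is therefore concave on $[0,\infty)$.

Transporting $N$ by the flow of $Z$ and using Proposition 3.1, we get $A(t)\le A(0)+t\int_\Sigma gF(\nu)+o(t)$ as $t\to0$. By concavity,
$$A(t)\le A(0)+t\int_\Sigma gF(\nu)+\beta t^2\qquad\text{for all }t\ge0.\tag{3.4}$$

Now place the origin in $\widehat{\partial\Sigma}$, which does not change $r$. Then $\Omega_t\supset tC$. For $\xi\in\mathbb S_\theta$ choose $y\in\Omega$ with $\langle y,\xi\rangle=h_\Omega(\xi)\ge0$. For large $t$, the set $(y+tB)\cap\overline{\mathbb R^3_+}$ contains the points $-tcE+\lambda\xi$ with $t<\lambda\le t+h_\Omega(\xi)-O(1/t)$. These points lie outside $tC$. Hence
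$$|\Omega_t|\ge\mathbf b_\theta t^3+\beta rt^2-O(t).$$
By (2.2), $A(t)\ge\beta t^2+2\beta rt-O(1)$. Comparing with (3.4) as $t\to\infty$ finishes the proof. ∎

### 3.3. Dilations centered below the wall

The next estimate involves the same function $g$, although its proof uses the hull for the ordinary perimeter.

**Proposition 3.3.** *Let $\theta>\frac\pi2$. Let $x_0$ be a point below the wall such that $f:=\langle x-x_0,\nu\rangle\le0$ on $\partial\Sigma$. Then*
$$2P(\Omega)\le2P(K)+2(1+c)\,w(K)+\int_\Sigma(H^+-g)f^+-\int_\Sigma H^-f.\tag{3.5}$$

*Proof.* Since $\nu_3=c<0$ on $\partial\Sigma$, lowering $x_0$ slightly makes $f<0$ on $\partial\Sigma$. By continuity we may assume this.

Choose a smooth function $\varphi\ge0$ on $\Sigma$ that vanishes near $\partial\Sigma$ and satisfies $\varphi>f$. Extend $\varphi\nu$ to a field with compact support in $\mathbb R^3_+$, and let $\Phi_t$ be its flow. For small $t>0$ put
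$$\Omega^-=\Phi_{-t}\Omega,\qquad N^-=\Phi_{-t}N,\qquad\Omega'=(1-t)\Omega+tx_0 .$$
The curved boundaries of $\Omega^-$ and $\Omega'$ are displaced from $\Sigma$ in the normal direction by $-t\varphi+O(t^2)$ and $-tf+O(t^2)$. The flat face of $\Omega'$ lies below the wall. Thus $\Omega^-\subset\Omega'$.

Let $T$ minimize $\operatorname{Per}$ among the bounded subsets of $\mathbb R^3$ containing $\Omega$. We may take $T$ inside the half-space. Put $T^-=T\cap N^-\supset\Omega^-$. Since $T\cup N^-\supset\Omega$, we have $P(T\cup N^-)\ge P(N)$. Also $w(T^-)\le w(T)$. So (2.1) and Proposition 3.1 give
$$\operatorname{Per}(T^-)\le\operatorname{Per}(T)+P(N^-)-P(N)=\operatorname{Per}(T)-t\int_\Sigma g\varphi+o(t).\tag{3.6}$$

The set $S=T^-\cap\Omega'$ lies in the half-space and satisfies $\Omega^-\subset S\subset\Omega'$. In particular $w(S)\ge w(\Omega)$. By (2.5),
$$\begin{aligned}\operatorname{Per}(S)&\ge\int_{\Omega^-}\operatorname{div}Z-\int_{(\Omega'\cap\mathbb R^3_+)\setminus\Omega^-}(\operatorname{div}Z)^-+(1+c)w(\Omega)\\&=\operatorname{Per}(\Omega)-t\int_\Sigma H\varphi-t\int_\Sigma H^-(\varphi-f)+o(t).\end{aligned}\tag{3.7}$$

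By scaling, the least perimeter of a set containing $\Omega'$ is $(1-t)^2\operatorname{Per}(T)$. Testing with $T^-\cup\Omega'$ and using submodularity, we find
$$(1-t)^2\operatorname{Per}(T)\le\operatorname{Per}(T^-)+(1-t)^2\operatorname{Per}(\Omega)-\operatorname{Per}(S).$$
Insert (3.6) and (3.7), divide by $t$ and let $t\to0$. The result is
$$2\operatorname{Per}(\Omega)\le2\operatorname{Per}(T)+\int_\Sigma(H^+-g)\varphi-\int_\Sigma H^-f .$$
Now let $\varphi\to f^+$ uniformly. Since $P(\Omega)\le\operatorname{Per}(\Omega)$ and $\operatorname{Per}(T)\le\operatorname{Per}(K)=P(K)+(1+c)w(K)$, we obtain (3.5). ∎

## 4. The Minkowski inequality

From now on we rescale so that $r=1$. Then $0<a\le1$, and we call $D=1-a$ the *deficit* of $K$.

### 4.1. Three radii

We compare the following radii.

- $\rho$ is the least number such that $K\subset x_1+\rho C$ for some $x_1$ on the wall. We fix such a point $x_1$.
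- $\rho_0$ is the least number such that some translate of $\rho_0C$ contains $K$.
- $R$ is the radius of the smallest Euclidean ball containing $K$, and $o$ is its center.

Clearly $R\le\rho_0\le\rho$. Since $K$ meets the wall, $o_3\le R$.

For $0\le t\le1/\rho_0$ consider the inner parallel body
$$G_t=\{z:\ z+tK\subset C\}.$$
Let $d(t)\ge0$ be its distance from the wall. Let $L$ be the perimeter of the face $K\cap\partial\mathbb R^3_+$, and set $\ell=sL/(2\beta)$.

**Proposition 4.1.** *The function $1-at-\ell\,d(t)$ is nonnegative on $[0,1/\rho_0]$, and*
$$1\le3\int_0^{1/\rho_0}\big(1-at-\ell\,d(t)\big)^2dt.\tag{4.1}$$
*Moreover,*
$$\rho_0\le1+D^{1/3}+D^{2/3},\qquad R\le\frac{2\pi}{\theta-sc}.\tag{4.2}$$

*Proof.* We have $h_{G_t}\le h_C-th_K$ on $\mathbb S^2$. At $-E$ the right side vanishes, while the left side equals $-d(t)$. The mixed area measure $S(C,K;\cdot)$ has an atom at $-E$, equal to the mixed area $sL/2$ of the two flat faces. Integrating against this measure gives
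$$0\le V(G_t,C,K)\le\mathbf b_\theta\big(1-at-\ell\,d(t)\big).$$
By Minkowski's quadratic inequality, $\mathbf b_\theta\,V(G_t,G_t,K)\le V(G_t,C,K)^2$. The volume formula for inner parallel bodies [Sch, §7.2, §7.5] reads
$$|C|=3\int_0^{1/\rho_0}V(G_t,G_t,K)\,dt .$$
Together these prove (4.1).

Dropping $d(t)$ in (4.1) gives $(1-a/\rho_0)^3\le D$. This is Diskant's bound, the first inequality in (4.2).

For the second, let $\xi(\alpha,\phi)$ be the unit vector with polar angle $\alpha$ and longitude $\phi$. As $\alpha$ increases, the vector $\xi/\sin\alpha$ changes by a positive multiple of $-E$. Since $h_K$ is sublinear and $h_K(-E)=0$, the function $h_K(\xi)/\sin\alpha$ is nonincreasing in $\alpha$. Averaging it against $\sin^2\alpha\,d\alpha\,d\phi$ gives
$$\int_{\mathbb S^2}h_K\le\frac{\pi}{\theta-sc}\int_{\mathbb S_\theta}h_K=\frac{\pi\beta}{\theta-sc}.$$
Linhart's inequality [Lin] states that $2\pi R\le\int_{\mathbb S^2}h_K$. Since $\beta<4\pi$, the bound on $R$ follows. ∎

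**Proposition 4.2.** *Suppose that $\rho>\rho_0$. Then $\theta>\frac\pi2$. Put*
$$\kappa=-c,\qquad\omega=\frac{(1-\kappa)\,w(K)}\beta>0,\qquad v=1-\frac a\rho>0 .$$
*The following hold.*

1. *$\rho s\le R$. If $R\le\kappa\rho$, then $|x_1-o|\le R$.*
2. *$\omega\le a\,\dfrac{1-\kappa}{1+\kappa}$.*
3. *$2\omega\,(v^3-D)\le aD$.*

*Proof.* No horizontal motion of $x_1$ allows a smaller $\rho$. Hence there are finitely many contact points
$$z_i=x_1+\rho(\xi_i-cE)\in K,\qquad\xi_i\in\mathbb S_\theta,$$
and weights $\lambda_i>0$ with sum $1$, such that $\sum\lambda_i\xi_i=\gamma E$ is vertical. Note that $\gamma\ge c$ and $\sum\lambda_iF(\xi_i)=1-c\gamma>0$.

If $z\in G_t$, then $\langle z+tz_i,\xi_i\rangle\le F(\xi_i)$. Averaging over $i$ gives
$$\gamma z_3+(t\rho-1)(1-c\gamma)\le0.\tag{4.3}$$
Here $z_3\ge0$. If $\gamma\ge0$, the choice $t=1/\rho_0$ would give $\rho\le\rho_0$. So $c\le\gamma<0$, and $\theta$ is obtuse. For $t\ge1/\rho$, inequality (4.3) now yields
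$$d(t)\ge(t\rho-1)\frac{1-\kappa|\gamma|}{|\gamma|}\ge(t\rho-1)\frac{s^2}\kappa.\tag{4.4}$$

(1) The variance of the points $z_i$ is $\rho^2(1-\gamma^2)\ge\rho^2s^2$, and it is at most $R^2$. Next, expanding the squares about $x_1$ gives
$$R^2\ge\sum\lambda_i|z_i-o|^2=|x_1-o|^2+\rho^2s^2+2\rho(\kappa+\gamma)(\kappa\rho-o_3).$$
The last term is nonnegative when $R\le\kappa\rho$, because $o_3\le R$.

(2) The curved part of $\partial K$ has area at least $w(K)$. Hence $\beta a=P(K)\ge(1+\kappa)w(K)$.

(3) Put $\zeta=\rho\ell s^2/\kappa$. By (4.4), for $t\ge1/\rho$ we have
$$1-at-\ell\,d(t)\le v-(a+\zeta)(t-1/\rho).$$
Split the integral in (4.1) at $t=1/\rho$. This gives
$$1\le\frac{1-v^3}a+\frac{v^3}{a+\zeta},\qquad\text{that is,}\qquad\zeta\,(v^3-D)\le aD.$$
The flat face of $K$ lies in a disc of radius $\rho s$, so $w(K)\le\rho sL/2$. Therefore
$$\omega\le(1-\kappa)\rho\ell=\frac{\kappa}{1+\kappa}\,\zeta\le\frac\zeta2 .$$
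This proves (3) when $v^3\ge D$, and otherwise (3) is trivial. ∎

### 4.2. Proof of the main theorem

**Proof of Theorem 1.2.** Define $m\ge0$ by
$$2\beta m=\int_\Sigma(H^+-g)F(\nu)+\int_\Sigma H^-F(-\nu).$$
By (2.4) and Proposition 3.2, $\mathcal M\ge2\beta(1+m)$. It therefore suffices to prove that
$$\frac{P(\Omega)}\beta\le(1+m)^2.\tag{4.5}$$
Since $K\subset x_1+\rho B$, we have
$$\langle x-x_1,\xi\rangle\le\rho F(\xi)\qquad\text{for all }x\in\Sigma,\ \xi\in\mathbb S^2.\tag{4.6}$$

*Case I: $\rho<2+2\sqrt D$.* By (3.1) and (4.6),
$$\frac{P(\Omega)}\beta\le1-D+\rho m\le1-D+(2+2\sqrt D)\,m=(1+m)^2-(m-\sqrt D)^2.$$
This proves (4.5). The second inequality is strict if $m>0$, so equality in (4.5) forces $m=D=0$.

*Case II: $\rho\ge2+2\sqrt D$.* We show that (4.5) holds strictly.

*Step 1: the angle is large.* The function
$$q(y)=\frac{1+y+y^2}{2+2y^{3/2}}=\frac12\Big(1+\frac y{1+\sqrt y}\Big)$$
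is increasing, and $q(1)=\frac34$. By (4.2), $\rho_0\le q(D^{1/3})\rho<\frac34\rho$. So Proposition 4.2 applies. Part (3) shows that $D>0$, and hence $\rho>2$. Part (1) gives $s\le R/\rho<\frac34$.

The function $\theta-sc$ is increasing in $\theta$, and it exceeds $2.78$ at the obtuse angle with $s=\frac34$. Thus (4.2) gives $R<2.262$. Put
$$y=\min\{D^{1/3},\,0.73\}.$$
Since $1+0.73+0.73^2>2.262$, we have
$$R\le1+y+y^2,\qquad s\le\frac R\rho\le q(y)<0.7,\qquad\kappa>0.714.\tag{4.7}$$
In particular $R<\kappa\rho$, so $|x_1-o|\le R$ by Proposition 4.2(1).

*Step 2: combining the two hulls.* Set
$$\Lambda=\max\{2,R/\kappa\}<\rho,\qquad\sigma=\frac\Lambda\rho,\qquad\bar x=o-\frac R\kappa E,$$
and define $x_0$ by $\bar x=\sigma x_1+(1-\sigma)x_0$. The point $\bar x$ is below the wall, and hence so is $x_0$. For $|z-o|\le R$ and $\xi\in\mathbb S^2$,
$$\langle z-\bar x,\xi\rangle\le\frac R\kappa(\kappa+\xi_3)\le\frac R\kappa(1+\kappa\xi_3)\le\Lambda F(\xi).\tag{4.8}$$

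Let $x\in\partial\Sigma$, and take $z=\sigma x_1+(1-\sigma)x$. Then $|z-o|\le R$ and $\nu_3(x)=-\kappa$. The first inequality in (4.8) gives
$$(1-\sigma)\langle x-x_0,\nu\rangle=\langle z-\bar x,\nu\rangle\le0 .$$
So Proposition 3.3 applies to $x_0$.

Add $\sigma$ times (3.1) to $(1-\sigma)$ times (3.5). By (4.6) and (4.8), the factor multiplying $H^+-g$ is
$$\max\big\{\sigma\langle x-x_1,\nu\rangle,\ \langle x-\bar x,\nu\rangle\big\}\le\Lambda F(\nu).$$
The factor multiplying $H^-$ is $\langle x-\bar x,-\nu\rangle\le\Lambda F(-\nu)$. We obtain
$$\frac{P(\Omega)}\beta\le1-D+(1-\sigma)\,\omega+\Lambda m.$$
Since $1+\Lambda m\le(1+m)^2+\frac14(\Lambda-2)^2$, it remains to prove that
$$\tfrac14(\Lambda-2)^2+(1-\sigma)\,\omega<D.\tag{4.9}$$

*Step 3: proof of (4.9) when $R\le2\kappa$.* Here $\Lambda=2$ and $1-\sigma=1-2/\rho$. If $D\ge0.23$, Proposition 4.2(2) and (4.7) give $\omega<0.17<D$.

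If $D<0.23$, then
$$2v-2v^3\le\frac4{3\sqrt3}<0.77<a .$$
Therefore $a(1-2/\rho)=a-2+2v<2(v^3-D)$. By Proposition 4.2(3),
$$(1-\sigma)\,\omega<\frac{2\omega\,(v^3-D)}a\le D.$$

*Step 4: proof of (4.9) when $R>2\kappa$.* Here $\Lambda=R/\kappa$. Put $u=\tan\frac{\pi-\theta}2$. Then $u^2=\frac{1-\kappa}{1+\kappa}$ and $s/\kappa\ge2u$. Proposition 4.2(1) gives $\sigma=R/(\kappa\rho)\ge s/\kappa$, and with Proposition 4.2(2) we get
$$(1-\sigma)\,\omega\le u^2(1-2u)\le\frac1{27}.\tag{4.10}$$

If $y\le0.4$, then (4.7) gives $s\le q(0.4)<0.623$. This implies $\kappa>0.782$ and $R\le1.56<2\kappa$, a contradiction. So $0.4<y\le0.73$. On this interval,
$$0<\frac{\Lambda-2}2\le\frac{1+y+y^2}{1.428}-1\le1.5\,y-0.507 .$$
The last inequality holds at both endpoints, and hence in between by convexity.

The function $y^3-(1.5\,y-0.507)^2$ has derivative $3y^2-4.5\,y+1.521$. It therefore first increases and then decreases on $[0.4,0.73]$. Its values at the endpoints exceed $0.055$ and $0.043$, and both numbers are larger than $\frac1{27}$. Together with (4.10), this gives
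$$\tfrac14(\Lambda-2)^2+(1-\sigma)\,\omega<y^3\le D.$$
This proves (4.9), and with it (1.1).

*The equality case.* The cap $C_{\theta,1}$ has $\mathcal M=2\beta$ and $P=\beta$, so caps give equality.

Conversely, equality in (1.1) can occur only in Case I, with $D=0$. By (4.2), $K\subset z+C$ for some point $z$. Since $V(K,C,C)=|C|$, the support functions of $K$ and $z+C$ agree on $\mathbb S_\theta\cup\{-E\}$, which is the support of the surface area measure of $C$. Thus $z$ lies on the wall and $K=z+C$.

Each point of $z+C_{\theta,1}$ is the only maximizer in $K$ of $\langle\cdot,\xi\rangle$ for some $\xi\in\mathbb S_\theta$. Since $h_\Omega(\xi)=h_K(\xi)$, this point lies in $\Sigma$. As $\Sigma$ is connected, $\Sigma=z+C_{\theta,1}$. ∎

**Proof of Corollaries 1.3 and 1.4.** We have $\mathcal V_{1,\theta}=P(\Omega)/3$, and $\mathcal V_{2,\theta}=\mathcal M/6$ when $H\ge0$. Both statements follow from Theorem 1.2 and (2.2), together with their equality cases. ∎
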